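\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\U}{\operatorname{U}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}

\begin{document}

\title{Universality of phase masks with random mixers at depth $N+O(1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Products of $N+C$ diagonal unitary matrices, separated by fixed independent Haar random mixers, are shown to cover all of $\U(N)$ with high probability, where $C$ is an absolute constant. This depth is optimal up to the additive constant, and the covering survives every polynomially small perturbation of the mixers.
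\end{abstract}

\maketitle

\section{Introduction}

Let $T\subset \U(N)$ be the group of diagonal unitary matrices. A sequence $F=(F_1,\dots,F_{L-1})$ of unitary matrices determines a map
$$\Psi_F:T^L\longrightarrow \U(N),\qquad (D_1,\dots,D_L)\longmapsto D_1F_1D_2F_2\cdots F_{L-1}D_L .$$
In linear optics the $D_j$ are programmable \emph{phase masks}, the $F_j$ are fixed \emph{mixers}, and $L$ is the \emph{depth} of the device. The sequence $F$ is \emph{universal} if $\Psi_F$ is surjective. Since scalars can be moved from one mask to another, the image has dimension at most $L(N-1)+1$, and so universality requires $L\ge N+1$.

Saygin, Kondratyev, Dyakonov, Mironov, Straupe and Kulik \cite{Say} proposed choosing the mixers independently at random. They found numerically that $N+1$ masks reproduce random targets, and left open the problem of proving universality. Later computations suggest that $N+1$ or $N+2$ masks suffice for typical mixers \cite{ZMM,Per}. Sampling cannot detect a small set of missing targets, and \'Alvarez-Vizoso and Barral \cite{AB} showed that targets are in fact missed at depth $N+1$: for almost every $F$, the identity matrix is not in the image.

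In the other direction, a theorem of Borevich and Krupetskii \cite{BK} gives universality at some finite depth for a repeated dense mixer. Explicit bounds come from factorizations adapted to special mixers, such as meshes of beam splitters \cite{Cle,BW}. For the discrete Fourier transform and even $N$, L\'opez Pastor, Lundeen and Marquardt \cite{LLM} obtained depth $6N+1$, which Girouard and Quesada \cite{GQ} lowered to $2N+5$. These factorizations do not apply to random mixers.

We prove that for random mixers the dimension count is correct up to a bounded number of masks (Theorem \ref{main}). Every unitary matrix is attained exactly, at a setting where the differential is polynomially well conditioned. As a consequence, universality is stable under small errors in the mixers.

\subsection{Definitions and main results}

\subsubsection{Notation}\label{notation}
We write $\|\cdot\|$ for the operator norm, $|\cdot|$ for the Euclidean or Hilbert--Schmidt norm, and $\vol$ for the Haar probability measure on $\U(N)$. Let $\fg$ be the Euclidean space of traceless Hermitian $N\times N$ matrices, and $\ft\subset\fg$ the subspace of diagonal ones. Put $n=N-1$, so that $\dim\ft=n$ and $\dim\fg=(N+1)n$. For $f\in\U(N)$, put $\Ad(f)y=fyf^{-1}$. When $f$ is Haar distributed, we call $\Ad(f)\ft$ a \emph{random Cartan subspace}.

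In the proofs, $c$ and $C$ denote positive absolute constants which may change from line to line, and $N$ is assumed to be larger than a suitable absolute constant.

\subsubsection{Regular settings}
For $D=(D_1,\dots,D_L)\in T^L$, put $G_j=D_1F_1\cdots D_{j-1}F_{j-1}$. Let $P_j$ be the orthogonal projection of $\fg$ onto $\Ad(G_j)\ft$, and let
$$S(D)=P_1+\dots+P_L .$$
Replacing each $D_j$ by $D_je^{ih_j}$ changes $\Psi_F(D)$, to first order, by $i\big(\sum_j\Ad(G_j)h_j\big)\Psi_F(D)$. Thus $d\Psi_F\,d\Psi_F^*$ acts as $S(D)$ on $\fg$, and as multiplication by $L$ on the scalars.

\begin{definition}
The setting $D$ is \emph{regular} if $S(D)\ge N^{-5}I$. We denote by $X_L\subset\U(N)$ the compact set of values of $\Psi_F$ at regular settings.
\end{definition}

\begin{theorem}\label{main}
There are absolute constants $C_0$ and $N_0$ with the following property. Let $N\ge N_0$ and $L=N+C_0$, and let $F_1,\dots,F_{L-1}$ be independent and Haar distributed in $\U(N)$. Then, with probability at least $1-1/N$:
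\begin{enumerate}
\item[(a)] $F$ is universal. Moreover, every $U\in\U(N)$ is of the form $\Psi_F(D)$ with $S(D)\ge\frac14N^{-5}I$.
\item[(b)] The same holds for every sequence $F'$ of unitary matrices such that $\|F_j'-F_j\|\le N^{-13}$ for all $j$.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item Adding a mixer and a mask preserves universality. By Theorem \ref{main} and \cite{AB}, the least universal depth of a random sequence of mixers therefore lies between $N+2$ and $N+C_0$, with probability tending to one.
\item Our constants are large. We do not prove that one can take $C_0=2$; see Section \ref{last}.
\end{enumerate}
\end{remark}

\subsubsection{The measure of the set of regular values}
Theorem \ref{main} is deduced from the following estimate. Its exponent has the same order, $N^2\log N$, as that of the volume of a ball of polynomially small radius.

\begin{proposition}\label{measure}
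There is an absolute constant $C_1$ such that for $L=N+C_1$, with probability at least $1-N^{-3/2}$,
$$\vol\big(\U(N)\setminus X_L\big)\le N^{-N^2/40}.$$
\end{proposition}

\subsection{A note on the proof}
It is not enough to know that most settings are regular, since the remaining ones might contain all the preimages of a set of targets far larger than Proposition \ref{measure} allows. To exclude this we construct a trigonometric polynomial $w\ge0$ on $T^L$ which is at least $1/2$ at every irregular setting, has small mean, and has low degree in each mask. We then show that the push-forward of the signed measure $(1-2w)\,dD$ is positive outside a very small set. Majorants are used in a similar way in sieve theory.

The push-forward is studied by Fourier analysis on $\U(N)$, as in the work of Diaconis and Shahshahani \cite{DS} on random walks. The bounds on weight multiplicities that we need are derived in Section \ref{weights} from the log-concavity theorem of Huh, Matherne, M\'esz\'aros and St.~Dizier \cite{HMMS}. To keep the degree of $w$ low we need a strong lower bound for a weighted sum of $N+O(1)$ random projections $P_j$. This is proved in Section \ref{cartan} by following the trace of a resolvent, a method that goes back to \cite{BSS,SV}. The final passage from large measure to density adapts the doubling argument of Erd\H{o}s and R\'enyi \cite{ER}.

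\section{Weight multiplicities for the unitary group}\label{weights}

\subsection{Notation}
All weights in this section lie in $\mathbb Z^N$ and have coordinate sum zero. For a weight $\mu$, put $\ell(\mu)=\sum_a|\mu_a|$. For a nonzero dominant weight $\lambda$, let $V_\lambda$ be the corresponding irreducible representation of $\U(N)$, $d_\lambda$ its dimension, and $m_\lambda(\mu)$ the multiplicity of $\mu$ in it. Put
$$z_\lambda=\frac{m_\lambda(0)}{d_\lambda},\qquad
\sigma_\lambda^2=\frac1{N(N-1)}\Big(\sum_a\lambda_a^2+\sum_{a<b}(\lambda_a-\lambda_b)\Big).$$
The Casimir operator $\sum_{a,b}E_{ab}E_{ba}$ acts on $V_\lambda$ by $N(N-1)\sigma_\lambda^2$. We use two facts.
\begin{itemize}
\item If $\mu$ is majorized by $\mu'$, then $m_\lambda(\mu)\ge m_\lambda(\mu')$. This is the classical monotonicity of Kostka numbers. In particular $m_\lambda(\mu)\le m_\lambda(0)$.
\item For every weight $\mu$ and root $\alpha$, one has $m_\lambda(\mu)^2\ge m_\lambda(\mu+\alpha)\,m_\lambda(\mu-\alpha)$ \cite{HMMS}.
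\end{itemize}

\subsection{Dimensions}

\begin{lemma}\label{dim}
\begin{enumerate}
\item[(a)] $\ell(\lambda)\le2N\sigma_\lambda^2$, and $\sum_{\ell(\lambda)=x}d_\lambda^2\le N^{2x}$.
\item[(b)] $d_\lambda^2\le\big(11(1+\sigma_\lambda/\sqrt N)\big)^{Nn}$.
\item[(c)] For $s\ge1$, at most $(5sN)^{n}$ weights $\lambda$ satisfy $\sigma_\lambda\le2s$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $\sum_b\lambda_b=0$, we have $\sum_b|\lambda_a-\lambda_b|\ge N|\lambda_a|$. Hence $\sum_{a<b}(\lambda_a-\lambda_b)\ge N\ell(\lambda)/2$. The $V_\lambda$ with $\ell(\lambda)=x$ are distinct summands of $(\mathbb C^N\otimes(\mathbb C^N)^*)^{\otimes x/2}$, so their dimensions add up to at most $N^x$. This gives (a).

By Weyl's formula,
$$d_\lambda\le\prod_{a<b}\frac N{b-a}\cdot\prod_{a<b}\Big(1+\frac{\lambda_a-\lambda_b}N\Big).$$
The first product equals $\prod_{k=1}^{n}N^k/k!\le e^{Nn}$. The mean of $(\lambda_a-\lambda_b)^2$ over $a<b$ is $2|\lambda|^2/n\le2N\sigma_\lambda^2$. So the second product is at most $(1+\sqrt2\sigma_\lambda/\sqrt N)^{Nn/2}$, by the inequality of the means, and (b) follows. Part (c) holds because $|\lambda_a|\le N\sigma_\lambda$.
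\end{proof}

\subsection{The zero weight space}

\begin{proposition}\label{zero}
\begin{enumerate}
\item[(a)] If $\ell(\lambda)\le N^{4/5}$, then $z_\lambda\le N^{-\ell(\lambda)/10}$.
\item[(b)] $z_\lambda\le\exp\big(-\min(N,\ell(\lambda))/48\big)$.
\item[(c)] $z_\lambda\le(144/\sigma_\lambda)^{n}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $\lambda^+$ and $\lambda^-$ be the partitions of $a=\ell(\lambda)/2$ formed by the positive and negative parts of $\lambda$, and let $f^\pm$ be their numbers of standard tableaux. The representation $V_{\lambda^+}\otimes V_{\lambda^-}^*$ is the sum of $V_\lambda$ and of representations $V_{\lambda'}$ with $\ell(\lambda')<2a$ \cite{Koi}. Each permutation of $(1^a,0,\dots,0,(-1)^a)$ therefore has multiplicity $f^+f^-$ in $V_\lambda$. All multiplicities in $V_{\lambda^\pm}$ are at most $f^\pm$, so $m_\lambda(0)\le\binom{N+a-1}{a}f^+f^-$. Thus
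$$z_\lambda\le\frac{\binom{N+a-1}a}{\binom Na\binom{N-a}a}\le\frac{a!\,(N+a)^a}{(N-2a)^{2a}}\le\Big(\frac{2a}N\Big)^a\le N^{-a/5}.$$

For (b) and (c), we drop $\lambda$ from the notation. Let $k=\lfloor N/2\rfloor$ and $\alpha_i=e_{2i-1}-e_{2i}$. The sum of the weight spaces with weights in $\bigoplus_{i=1}^k\mathbb Z\alpha_i$ is a representation of $\operatorname{SU}(2)^k$. It has exactly $m(0)$ irreducible summands, all with integer spins. Let $(j_1,\dots,j_k)$ be the spins of a summand chosen uniformly at random. For integers $s_i\ge0$,
\begin{equation}\label{spins}
\PP(j_i\ge s_i\text{ for all }i)=\frac{m(\sum_i s_i\alpha_i)}{m(0)}.
\end{equation}
So $p(s)=\PP(j_i\ge s)$ does not depend on $i$, and it is nonincreasing and log-concave, with $p(0)=1$. It follows that $p(ts)\le p(s)^t$ for integers $t\ge0$.

The operator $E_{12}E_{21}$ acts by $j_1(j_1+1)$ on the zero weight line of each summand. By symmetry, the $N(N-1)$ operators $E_{ab}E_{ba}$ with $a\ne b$ have the same trace on the zero weight space. Hence
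\begin{equation}\label{casimir}
\sigma^2=\E\,j_1(j_1+1)=\sum_{s\ge1}2s\,p(s).
\end{equation}

(b) By \eqref{casimir}, $\sigma^2\le2p(1)/(1-p(1))^2$. Using Lemma \ref{dim}(a), we get
$$p(1)\ge\min(1/2,\sigma^2/8)\ge\frac{\min(N,\ell(\lambda))}{16N}.$$
Jensen's inequality now gives $1/z\ge\E\prod_i(2j_i+1)\ge3^{kp(1)}\ge e^{Np(1)/3}$.

(c) We may assume $\sigma\ge144$. Let $s_0$ be the least integer with $p(s_0)\le1/2$. Cutting the sum \eqref{casimir} into intervals of length $s_0$ gives
$$\sigma^2\le2s_0^2\sum_{t\ge0}(t+1)2^{-t}=8s_0^2.$$
So $s=\lfloor\sigma/3\rfloor$ satisfies $p(s)>1/2$. The random set $\{i:j_i\ge s\}$ has expected size greater than $k/2$, and hence has size at least $k/4$ with probability at least $1/3$. By \eqref{spins}, there is a set $\mathcal I$ with $\#\mathcal I\ge N/12$ such that the weight $\mu'=s\sum_{i\in\mathcal I}\alpha_i$ satisfies
$$m(\mu')\ge\tfrac13\,2^{-k}m(0)\ge2^{-N}m(0).$$

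Put $u=\lfloor s/6\rfloor$. Every weight with all coordinates in $[-u,u]$ is majorized by $\mu'$, because the sum of its $t$ largest coordinates is at most
$$u\min(t,N-t)\le s\min(t,N-t,\#\mathcal I).$$
Zero is the most frequent coordinate sum in $\{-u,\dots,u\}^N$, so the number of such weights is at least $(2u+1)^N/(2Nu+1)\ge(\sigma/18)^n/N$. Therefore $1/z\ge(\sigma/18)^n/(2^NN)\ge(\sigma/144)^n$.
\end{proof}

\section{The proof of Theorem \ref{main}: Reduction to Proposition \ref{measure}}\label{reduction}

\subsection{Adding a mask}

\begin{lemma}\label{square}
Let $\beta_L=\vol(\U(N)\setminus X_L)$. Then $\E(\beta_{L+1}\mid F_1,\dots,F_{L-1})\le\beta_L^2$.
\end{lemma}

\begin{proof}
A regular setting stays regular when a mask is appended. So $X_{L+1}F_L^{-1}$ contains $X_L\cdot F_LTF_L^{-1}$. If $U\notin X_{L+1}F_L^{-1}$, then $U$ and $UF_LtF_L^{-1}$ both lie outside $X_L$, for every $t\in T$.

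Choose $U$ from Haar measure, and choose $t$ independently with the density of Weyl's integration formula. Then $F_LtF_L^{-1}$ is Haar distributed. The two matrices above are therefore independent and Haar distributed, and both avoid $X_L$ with probability $\beta_L^2$.
\end{proof}

\subsection{The image near a regular setting}

\begin{lemma}\label{open}
Let $L\le2N$, let $F$ be arbitrary, and suppose $S(D)\ge\frac12N^{-5}I$. Then every $U\in\U(N)$ with $\|U-\Psi_F(D)\|\le N^{-11}$ equals $\Psi_F(D')$ for some $D'$ with $S(D')\ge\frac14N^{-5}I$.
\end{lemma}

\begin{proof}
Join $\Psi_F(D)$ to $U$ by a geodesic of Hilbert--Schmidt length at most $2\sqrt N\,N^{-11}$. Lift it to $T^L$, starting at $D$, by means of the right inverse $d\Psi_F^*(d\Psi_Fd\Psi_F^*)^{-1}$. As long as $S\ge\frac14N^{-5}I$, this inverse has norm at most $2N^{5/2}$, and so the lift has length at most $\rho=4N^{-8}$.

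Along a path of length $\rho$, each $G_j$ moves by at most $\sqrt L\rho$ in operator norm. Hence $S$ moves by at most $4L^{3/2}\rho<\frac14N^{-5}$. The lift therefore exists along the whole geodesic.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Take $C_0=C_1+18$. Start from Proposition \ref{measure}, and apply Lemma \ref{square} eighteen times. By Markov's inequality, a bound $\beta_L\le\beta$ improves to $\beta_{L+1}\le\beta^{3/2}$, except with probability $\beta^{1/2}$. Since $(3/2)^{18}>1000$, for $L=N+C_0$ we have $\beta_L\le N^{-25N^2}$ with probability at least $1-1/N$.

For $r\le1$, an $r$-separated subset of $\U(N)$ in the operator norm has at most $(3/r)^{2N^2}$ elements, by a comparison of volumes in the space of all complex matrices. So a ball of radius $r$ in $\U(N)$ has measure at least $(r/3)^{2N^2}$. For $r=N^{-12}$ this exceeds $N^{-25N^2}$. Thus every $U$ is within $N^{-12}$ of $\Psi_F(D)$ for some regular $D$.

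Now let $F'$ be as in (b), allowing $F'=F$. Replacing $F$ by $F'$ moves $\Psi_F(D)$ by at most $LN^{-13}$, and $S(D)$ by at most $4L^2N^{-13}$. Lemma \ref{open}, applied to $F'$, gives both assertions. \qed

\section{Proof of Proposition \ref{measure}}\label{fourier}

From now on we multiply $\Psi_F$ and all the $G_j$ on the left by one more independent Haar matrix $F_0$. This changes neither the spectrum of $S(D)$ nor the measure of $X_L$. For each fixed $D$, the matrices $G_1,\dots,G_L$ are then independent and Haar distributed.

\subsection{A certificate of regularity}
A character of $T^L$ is a sequence $(\mu_1,\dots,\mu_L)$ of elements of $\mathbb Z^N$. We say that a trigonometric polynomial has \emph{degree at most $k$ in $D_j$} if, in every character occurring in it, $\mu_j$ has coordinate sum zero and $\ell(\mu_j)\le k$. For example, the matrix entries of $\Ad(D_j)$ have degree at most $2$ in $D_j$.

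For an integer $K$, put $b=\lfloor N^{1/4}\rfloor$ and divide $\{1,\dots,K\}$ into the two blocks
$$A=\{1,\dots,K-b\},\qquad B=\{K-b+1,\dots,K\}.$$
The next result is proved in Section \ref{certificate}.

\begin{proposition}\label{test}
There is an absolute constant $C_2$ such that, for $K=N+C_2$ and $L\ge K$, there is a trigonometric polynomial $w$ on $T^L$, depending continuously on the mixers, with the following properties.
\begin{enumerate}
\item[(a)] $0\le w\le N^2$, and every $D$ with $w(D)<1/2$ is regular.
\item[(b)] $\E\,w(D)\le N^{-2}$ for each fixed $D$.
\item[(c)] The degree of $w$ in $D_j$ is at most $CN^{1.04}$ for $j\in A$, at most $CN^{0.78}$ for $j\in B$, and zero for $j>K$.
\end{enumerate}
\end{proposition}

We take $L=K+100$, so that $C_1=C_2+100$. Let $\Omega_j$ be the set of weights $\mu_j$ allowed by (c). It does not depend on the mixers. The number of $\mu\in\mathbb Z^N$ with $\ell(\mu)\le k$ is at most $(2N+1)^k$, and also at most $2^N\binom{N+k}N\le(2e(1+k/N))^N$. Hence
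\begin{equation}\label{sizes}
\#\Omega_j\le N^{0.05n}\ \text{ for all } j,\qquad \#\Omega_j\le e^{N^{0.79}}\ \text{ for } j\in B,\qquad \#\Omega_j=1\ \text{ for } j>K.
\end{equation}

\subsection{The Fourier coefficients of the push-forward}
Let $\tau$ be the push-forward of the signed measure $(1-2w(D))\,dD$ under $\Psi_F$, where $dD$ is the Haar probability measure. For an irreducible representation $\pi_\lambda$, put
$$\widehat\tau(\lambda)=\int\pi_\lambda\,d\tau,\qquad f_\lambda(U)=d_\lambda\tr\big(\widehat\tau(\lambda)\pi_\lambda(U)^{-1}\big).$$
Then $\|f_\lambda\|_{L^2}^2=d_\lambda|\widehat\tau(\lambda)|^2$ and $\|f_\lambda\|_{L^\infty}\le d_\lambda^{3/2}|\widehat\tau(\lambda)|$.

Let $Q_\mu$ be the projection of $V_\lambda$ onto its $\mu$-weight space. Expanding each $\pi_\lambda(D_j)$ gives
$$\widehat\tau(\lambda)=\sum_{\mu\in\Omega_1\times\dots\times\Omega_L}c_\mu M_\mu,\qquad M_\mu=\pi_\lambda(F_0)Q_{\mu_1}\pi_\lambda(F_1)\cdots\pi_\lambda(F_{L-1})Q_{\mu_L},$$
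where the $c_\mu$ are the Fourier coefficients of $1-2w$. In particular, only those $\lambda$ with coordinate sum zero contribute.

The $c_\mu$ depend on the mixers, but $\sum|c_\mu|^2\le4N^4$ always. By Cauchy--Schwarz, $|\widehat\tau(\lambda)|^2\le4N^4\sum_\mu|M_\mu|^2$. By Schur's lemma, the mean of $\pi_\lambda(F_j)Q_\mu\pi_\lambda(F_j)^{-1}$ is the scalar $m_\lambda(\mu)/d_\lambda$. Integrating over one mixer at a time, we find $\E|M_\mu|^2=d_\lambda\prod_j\big(m_\lambda(\mu_j)/d_\lambda\big)$. So for $\lambda\ne0$,
\begin{equation}\label{coeff}
\E\|f_\lambda\|_{L^2}^2\le4N^4d_\lambda^2\,\gamma_\lambda,\qquad \E\|f_\lambda\|_{L^\infty}\le2N^2d_\lambda^2\sqrt{\gamma_\lambda},
\end{equation}
where
$$\gamma_\lambda=\prod_{j=1}^L\min(1,z_\lambda\cdot\#\Omega_j).$$

\subsection{The representations with $\sigma_\lambda\le N^{0.1}$}
Let $f'$ be the sum of the $f_\lambda$ with $\lambda\ne0$ and $\sigma_\lambda\le N^{0.1}$. For such $\lambda$, put $x=\ell(\lambda)$. By Lemma \ref{dim}(a), $2\le x\le2N^{1.2}$. We claim that $\sqrt{\gamma_\lambda}\le N^{-5x}$.

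If $x\le N^{0.8}$, this follows from the $100$ factors with $j>K$ and Proposition \ref{zero}(a). If $x>N^{0.8}$, we use the $b$ factors with $j\in B$. By \eqref{sizes} and Proposition \ref{zero}(b), each is at most $\exp(-\min(N,x)/50)$. Since $\min(N,x)\ge x/(2N^{0.2})$, we obtain $\sqrt{\gamma_\lambda}\le\exp(-xN^{0.05}/400)$, which proves the claim.

Now \eqref{coeff} and Lemma \ref{dim}(a) give
\begin{equation}\label{low}
\E\|f'\|_{L^\infty}\le2N^2\sum_{x\ge2}N^{-3x}\le N^{-3}.
\end{equation}

\subsection{The representations with $\sigma_\lambda>N^{0.1}$}
Let $s\ge N^{0.1}$, and consider the $\lambda$ with $s<\sigma_\lambda\le2s$. By \eqref{sizes} and Proposition \ref{zero}(c), every factor of $\gamma_\lambda$ is at most $(144N^{0.05}/s)^n$. We use $N+2$ of these factors, together with Lemma \ref{dim}(b) and (c):
\begin{align*}
\sum_{s<\sigma_\lambda\le2s}d_\lambda^2\gamma_\lambda
&\le(5sN)^n\Big(11\Big(1+\frac{2s}{\sqrt N}\Big)\Big)^{Nn}\Big(\frac{144N^{0.05}}s\Big)^{(N+2)n}\\
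&\le\Big(\frac{N^2}s\Big)^n\big(4752\,N^{-0.05}\big)^{Nn}.
\end{align*}
The second line uses $1/s+2/\sqrt N\le3N^{-0.1}$. Sum over $s=2^tN^{0.1}$, $t\ge0$. By \eqref{coeff}, the series $f''=\sum_{\sigma_\lambda>N^{0.1}}f_\lambda$ converges in $L^2$ almost surely, and
\begin{equation}\label{high}
\E\|f''\|_{L^2}^2\le N^{-0.04N^2}.
\end{equation}

\subsection{Conclusion}
Almost surely, $\tau$ has the density $f=f_0+f'+f''$, where $f_0=1-2\int w\,dD$ is a constant. Apply Markov's inequality to Proposition \ref{test}(b), \eqref{low} and \eqref{high}. With probability at least $1-N^{-3/2}$,
$$f_0\ge\tfrac34,\qquad\|f'\|_{L^\infty}\le\tfrac14,\qquad\|f''\|_{L^2}^2\le N^{-0.03N^2}.$$
Every setting that maps outside $X_L$ is irregular, and so satisfies $1-2w\le0$. Therefore $f\le0$ almost everywhere outside $X_L$, which forces $|f''|\ge1/2$ there. By Chebyshev's inequality,
$$\vol\big(\U(N)\setminus X_L\big)\le4N^{-0.03N^2}\le N^{-N^2/40}.$$
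This proves Proposition \ref{measure}.

\section{Proof of Proposition \ref{test}}\label{certificate}

Put $S_A=\sum_{j\in A}P_j$ and $S_B=\sum_{j\in B}P_j$. We will use the following estimate, which is proved in Section \ref{cartan}. The smaller coefficient of $S_B$ is what allows $w$ to have smaller degree in the masks of $B$.

\begin{proposition}\label{frame}
There is an absolute constant $C_2$ such that the following holds for $K=N+C_2$. If $P_1,\dots,P_K$ are the projections onto independent random Cartan subspaces, then with probability at least $1-N^{-5}$,
$$N^{2.04}S_A+N^{1.29}S_B\ge I.$$
\end{proposition}

\subsection{A contraction comparable to $S_A$}
Let $a=K-b$, so that $a\le N$. Put
$$E=(I-P_a)\cdots(I-P_1),\qquad Z_A=I-E^*E,\qquad Z_B=S_B/b.$$
Both $Z_A$ and $Z_B$ lie between $0$ and $I$. The following comparison is familiar from the analysis of the Kaczmarz method (see \cite{OZ}).

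\begin{lemma}\label{kacz}
$Z_A\le N^2S_A$, and $S_A\le\big(1+\|S_A\|\lceil\log_2N\rceil\big)^2Z_A$.
\end{lemma}

\begin{proof}
Given $y\in\fg$, put $y_0=y$, $u_j=P_jy_{j-1}$ and $y_j=y_{j-1}-u_j$. Then $\langle Z_Ay,y\rangle=\sum_j|u_j|^2$. From $y-y_j=(I-P_j)(y-y_{j-1})+P_jy$ we get $|y-y_j|\le\sum_{l\le j}|P_ly|$. Hence $|u_j|\le\sum_{l\le j}|P_ly|$, and the first inequality follows.

For the second, note that $P_jy=u_j+\sum_{l<j}P_jP_lu_l$. The block matrix $(P_jP_l)_{j,l\in A}$ has norm $\|S_A\|$. By repeated bisection of $A$, its strictly lower triangular part is a sum of at most $\lceil\log_2N\rceil$ matrices, each a direct sum of submatrices. This part therefore has norm at most $\|S_A\|\lceil\log_2N\rceil$.
\end{proof}

The matrix Chernoff inequality \cite[Theorem 1.1]{Tro} states, in particular, that a sum of independent random $d\times d$ matrices between $0$ and $I$, whose mean is at most $I$, has norm at least $t\ge e$ with probability at most $d(e/t)^t$. Here $\E P_j=I/(N+1)$, and we take $t=\log^2N$. By Lemma \ref{kacz}, for fixed $D$,
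\begin{equation}\label{compare}
\PP\big(S_A\le N^{0.02}Z_A\big)\ge1-N^{-5}.
\end{equation}

\subsection{Fej\'er polynomials}
For $k\ge2$, define a polynomial $q_k$ of degree $k-1$ by
$$q_k(\sin^2\theta)=1-\Big(\frac{\sin k\theta}{k\sin\theta}\Big)^2=\frac2{k^2}\sum_{i,j=1}^k\sin^2\big((i-j)\theta\big).$$
For $x\in[0,1]$ we have
\begin{equation}\label{fejer}
\tfrac1{10}\min(1,k^2x)\le q_k(x)\le\min(1,k^2x),\qquad1-q_k(x)\le\frac1{k^2x}.
\end{equation}
The upper bounds are immediate from the two expressions. The lower bound follows from the second expression when $0\le\theta\le\pi/2k$. For $\pi/2k\le\theta\le\pi/2$ it follows from the first, since then $k\sin\theta\ge\sqrt2$.

\begin{lemma}\label{nest}
If $k^2Z_A+Z_B\ge\eta I$ with $0<\eta\le1$, then $q_k(Z_A)+Z_B\ge\frac\eta{30}I$.
\end{lemma}

\begin{proof}
Write $y=u+v$, where $u$ lies in the sum of the eigenspaces of $Z_A$ with eigenvalues at most $k^{-2}$, and $v$ in its orthogonal complement. By \eqref{fejer},
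$$10\langle q_k(Z_A)y,y\rangle\ge k^2\langle Z_Au,u\rangle+|v|^2.$$
Also $\langle Z_Bu,u\rangle\le2\langle Z_By,y\rangle+2|v|^2$. Applying the hypothesis to $u$, we obtain
$$\eta|y|^2\le k^2\langle Z_Au,u\rangle+3|v|^2+2\langle Z_By,y\rangle\le30\,\langle(q_k(Z_A)+Z_B)y,y\rangle .$$
\end{proof}

\subsection{The polynomial $w$}
Let $k_1=\lceil N^{0.26}\rceil$ and $k_2=\lceil N^{0.78}\rceil$. Define
$$Z=\tfrac12\big(q_{k_1}(Z_A)+Z_B\big),\qquad w=\tr\big[(I-q_{k_2}(Z))^{250}\big].$$
We verify the three assertions of Proposition \ref{test}.

(a) Since $0\le Z\le I$, we have $0\le w\le\dim\fg$. If $w<1/2$, then every eigenvalue $x$ of $Z$ satisfies $q_{k_2}(x)>1/500$, and so $x>1/(500k_2^2)$. On the other hand, $Z\le k_1^2N^2S(D)$ by \eqref{fejer} and Lemma \ref{kacz}. Thus $S(D)\ge(500k_1^2k_2^2N^2)^{-1}I\ge N^{-5}I$.

(b) Fix $D$. By Proposition \ref{frame} and \eqref{compare}, with probability at least $1-2N^{-5}$ we have $N^{2.06}Z_A+N^{1.54}Z_B\ge I$. In that case $k_1^2Z_A+Z_B\ge N^{-1.54}I$, and Lemma \ref{nest} gives $Z\ge\frac1{60}N^{-1.54}I$. By \eqref{fejer},
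$$\E\,w(D)\le N^2(60N^{-0.02})^{250}+2N^{-3}\le N^{-2}.$$

(c) Let $P$ be the projection onto $\ft$, so that $P_j=\Ad(G_j)P\Ad(G_j)^{-1}$. Then $Z_B$ has degree at most $4$ in each mask, and does not involve the $D_j$ with $j>K$. The product $E$ telescopes:
$$E=\Ad(G_a)(I-P)\Ad(D_{a-1}F_{a-1})^{-1}(I-P)\cdots\Ad(D_1F_1)^{-1}(I-P)\Ad(F_0)^{-1}.$$
Each mask occurs here at most twice. So $Z_A$ has degree at most $8$ in each mask, and involves only the masks of $A$. The degree of $w$ in $D_j$ is therefore at most $2000k_1k_2$ for $j\in A$, at most $1000k_2$ for $j\in B$, and zero for $j>K$. \qed

\section{Random Cartan subspaces}\label{cartan}

This section is devoted to Proposition \ref{frame}. We first consider a single random Cartan subspace $\Lambda=\Ad(f)\ft$, with projection $P_\Lambda$. We identify $h\in\mathbb R^N$ with a diagonal matrix, write $h^0$ for its traceless part, and extend operators on $\fg$ by zero on the scalars. By Schur's lemma, for an operator $M\ge0$ on $\fg$,
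\begin{equation}\label{mean}
\E\,|M^{1/2}\Ad(f)h|^2=\frac{\tr M}{\dim\fg}\,|h^0|^2 .
\end{equation}

If $\phi$ is a function on $\U(N)$ with Lipschitz constant $\beta$ for the Hilbert--Schmidt distance, then $\PP(\phi\ge\E\phi+t)\le\exp(-Nt^2/12\beta^2)$ \cite[Corollary 17]{MM}. In particular the variance of $\phi$ is at most $C\beta^2/N$. For $\phi\ge0$ it follows that
\begin{equation}\label{conc}
\PP\big(|\phi-(\E\phi^2)^{1/2}|\ge t\big)\le C\exp(-cNt^2/\beta^2).
\end{equation}
Note that $f\mapsto\Ad(f)h$ has Lipschitz constant at most $2\|h\|$, where $\|h\|=\max_a|h_a|$.

\subsection{Three estimates for one subspace}

\begin{lemma}\label{small}
For a unit vector $y\in\fg$ and $\rho>0$, one has $\PP(|P_\Lambda y|<\rho)\le(C\rho\sqrt N)^n$.
\end{lemma}

\begin{proof}
By invariance and approximation, we may take $y=\lambda/|\lambda|$ with $\lambda$ a dominant weight of sum zero. By Heckman's theorem \cite{Hec}, as $k\to\infty$ the probability measures
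$$d_{k\lambda}^{-1}\sum_\mu m_{k\lambda}(\mu)\,\delta_{\mu/(k|\lambda|)}$$
converge weakly to the law of the diagonal of $\Ad(f)^{-1}y$. This diagonal has norm $|P_\Lambda y|$.

Since $\sigma_{k\lambda}\ge k|\lambda|/N$, Proposition \ref{zero}(c) shows that every atom has mass at most $(144N/(k|\lambda|))^n$. By the formula for the volume of a Euclidean ball, for large $k$ there are at most $(C\rho k|\lambda|/\sqrt N)^n$ atoms in the open ball of radius $\rho$. The lemma follows.
\end{proof}

\begin{lemma}\label{upper}
Let $M\ge0$ be a nonzero operator on $\fg$.
\begin{enumerate}
\item[(a)] The variable $\xi=(N+1)\tr(P_\Lambda M)/\tr M$ has mean $1$, and $\E\,e^{\theta(\xi-1)}\le e^{C\theta^2}$ for $|\theta|\le c$.
\item[(b)] If $\|M\|\le\eta$ and $\tr M\le\eta N$, then $\|M^{1/2}P_\Lambda\|^2\le C\eta N^{-1}\log^2N$ with probability at least $1-N^{-10}$.
\end{enumerate}
\end{lemma}

\begin{proof}
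(a) The mean is given by \eqref{mean}. If $v_1,\dots,v_N$ are the columns of $f$, then $\tr(P_\Lambda M)=\sum_a|M^{1/2}(v_av_a^*)|^2$. So $\sqrt\xi$ has Lipschitz constant at most $2\sqrt{N+1}$. By \eqref{conc}, $\PP(\xi\ge t)\le Ce^{-ct}$, which implies the bound on exponential moments.

(b) There are at most $(2N)^k$ vectors $h\in\{0,\pm1\}^N$ with exactly $k$ nonzero coordinates. By \eqref{mean} and \eqref{conc}, with probability at least $1-N^{-10}$ we have
$$|M^{1/2}\Ad(f)h|\le C\sqrt{\eta kN^{-1}\log N}$$
for all $k$ and all such $h$.

Now let $h\in\mathbb R^N$ be a unit vector. Let $x_1\ge\dots\ge x_N$ be the absolute values of its coordinates, and put $x_{N+1}=0$. Then $h$ is a combination of vectors of the above kind, one for each $k$, with coefficients $x_k-x_{k+1}$. It remains to note that
$$\sum_k(x_k-x_{k+1})\sqrt k\le\sum_k\frac{x_k}{\sqrt k}\le\sqrt{1+\log N}.$$
\end{proof}

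The next lemma says that $\Lambda$ projects almost isometrically, up to scale and from below, to any fixed subspace of much larger dimension, once a few directions are discarded. It is essential that the exponent $6/5$ exceeds $1$, because the discarded dimensions will be summed over $r$.

\begin{lemma}\label{lower}
There is an absolute constant $r_0$ with the following property. Let $Y\subset\fg$ be a subspace of dimension $rn$, where $r\ge r_0$ is real, and let $\nu=\lceil Nr^{-6/5}\rceil$. With probability at least $1-e^{-\sqrt N}$, there is a subspace $\Lambda'\subset\Lambda$ of dimension $n-\nu$ such that the orthogonal projection $\Pi_Y$ satisfies
$$|\Pi_Yy|^2\ge0.999\,\frac r{N+1}\,|y|^2\qquad\text{for all }y\in\Lambda'.$$
\end{lemma}

\begin{proof}
Let $\varepsilon=10^{-4}$, and put $\phi_h(f)=\sqrt{(N+1)/r}\;|\Pi_Y\Ad(f)h|$. This is a seminorm in $h$, and $\E\phi_h^2=|h^0|^2$. As a function of $f$, it has Lipschitz constant at most $2\|h\|\sqrt{(N+1)/r}$.

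First apply \eqref{conc} to the $2^N$ vertices of the cube. Except with probability $C2^Ne^{-crN}$, we obtain
\begin{equation}\label{cube}
\phi_h\le2\sqrt N\,\|h\|\qquad\text{for all }h\in\mathbb R^N.
\end{equation}

Next, let $\mathcal G$ be the set of $h\in(\varepsilon/\sqrt N)\mathbb Z^N$ with $|h|\le1$ and $\|h\|\le\nu^{-1/2}$. Then $\#\mathcal G\le C^N$. Put $k=\lceil Nr^{-3/5}\rceil$. For $h\in\mathcal G$, let $\mathcal I$ index $k$ coordinates of largest absolute value. The other coordinates have absolute value at most $k^{-1/2}$. Let $H\cong\U(N-k)$ be the unitary group of the coordinates outside $\mathcal I$, and define
$$\psi_h(f)=\Big(\int_H\phi_h(fu)^2\,du\Big)^{1/2}.$$
We compare $\phi_h$ with $\psi_h$, and $\psi_h$ with $|h^0|$.
\begin{enumerate}
\item For fixed $f$, the function $u\mapsto\phi_h(fu)$ on $H$ has Lipschitz constant at most $2\sqrt{(N+1)/(rk)}$. As $N-k\ge N/2$, \eqref{conc} gives $\PP(\phi_h<\psi_h-\varepsilon)\le Ce^{-crk}$. Here $rk\ge Nr^{2/5}$, so we can take a union bound over $\mathcal G$.
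\item The function $\psi_h$ has Lipschitz constant at most $2\sqrt{(N+1)/(r\nu)}$, and $\E\psi_h^2=|h^0|^2$. So $\PP(\psi_h<|h^0|-\varepsilon)\le Ce^{-cr\nu}$, where $r\nu\ge Nr^{-1/5}$. By Schur's lemma for $H$, the function $\psi_h$ depends only on $\mathcal I$, the coordinates of $h$ in $\mathcal I$, and the sum and the sum of squares of the other coordinates. The number of distinct functions $\psi_h$ is therefore at most
$$\binom Nk\big(C\sqrt{N/k}\big)^k\,CN^2\le\exp(CNr^{-3/5}\log r).$$
We can again take a union bound.
\end{enumerate}
Recall that $r\le N+1$. If $r_0$ is large enough, then with probability at least $1-e^{-\sqrt N}$ we have \eqref{cube}, and also $\phi_h\ge|h^0|-2\varepsilon$ for all $h\in\mathcal G$.

Assume this, and let $h\in\ft$ be a unit vector with $\|h\|\le\nu^{-1/2}$. Rounding its coordinates towards zero gives $g\in\mathcal G$ with $\|h-g\|\le\varepsilon/\sqrt N$ and $|g^0|\ge1-\varepsilon$. Hence $\phi_h\ge1-5\varepsilon$, and $\phi_h^2\ge0.999$.

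Every $\nu$-dimensional subspace of $\ft$ contains such a vector $h$, because an extreme point of its intersection with $[-1,1]^N$ has at least $\nu$ coordinates equal to $\pm1$. So the quadratic form $h\mapsto\phi_h^2$ on $\ft$ has fewer than $\nu$ eigenvalues below $0.999$. We take for $\Lambda'$ the image under $\Ad(f)$ of the span of its top $n-\nu$ eigenvectors.
\end{proof}

\subsection{Proof of Proposition \ref{frame}}
Let $\Lambda_j$ be the image of $P_j$. Put $\delta_j=N^{-2.04}$ for $j\in A$ and $\delta_j=N^{-1.29}$ for $j\in B$, so that $\sum_j\delta_j\le2N^{-1.04}$. We must show that $\sum_j\delta_j^{-1}P_j\ge I$.

Take $r_0$ to be a sufficiently large integer, and set $\kappa=200(r_0+2)$ and $K=N+3+\kappa$. The first $N+3$ subspaces will control all but $O(N)$ dimensions of $\fg$, and the last $\kappa$ will control the rest.

\subsubsection{A decreasing sequence of subspaces}
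Let $Y_0=\fg$. Given $Y_{j-1}$, put $r_j=\dim Y_{j-1}/n$. If $r_j\ge r_0$, apply Lemma \ref{lower} to $Y_{j-1}$ and $\Lambda_j$. This gives a subspace $\Lambda_j'\subset\Lambda_j$ of dimension $n-\nu_j$, where $\nu_j=\lceil Nr_j^{-6/5}\rceil$. Put $Y_j=Y_{j-1}\cap(\Lambda_j')^\perp$. Since $\Lambda_j'$ projects injectively to $Y_{j-1}$,
$$\dim Y_j=\dim Y_{j-1}-n+\nu_j .$$
We stop at the first $J$ with $\dim Y_J<r_0n$.

The numbers $r_j$, $\nu_j$ and $J$ are not random, and $0.999\le r_j-r_{j+1}\le1$. Hence $\sum_{j\le J}r_j^{-6/5}\le1$ for large $r_0$, and $\sum_j\nu_j\le J+N$. From $Jn-\sum_j\nu_j\le N^2-1$ we obtain $J\le N+3$. The probability that some application of Lemma \ref{lower} fails is at most $Je^{-\sqrt N}$. If one does, we abandon the construction.

\subsubsection{The trace of the resolvent}
Let $P_j'$ be the projection onto $\Lambda_j'$, and put
$$R_j=\Big(I+\sum_{l\le j}\delta_l^{-1}P_l'\Big)^{-1},\qquad e_j=\tr R_j-\dim Y_j .$$
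Then $0<R_j\le I$, and $R_j$ is the identity on $Y_j$. So $e_j$ is the trace of $R_j$ on $Y_j^\perp$, and $e_0=0$. The operator $M_j=R_j-R_j^2$ is positive semidefinite, with $\tr M_j\le e_j$.

Let $\Gamma_j$ be the operator $\delta_j+P_j'R_{j-1}P_j'$ on $\Lambda_j'$. Since $R_{j-1}\ge\Pi_{Y_{j-1}}$, we have $\Gamma_j\ge0.999\,r_j/(N+1)$. The Woodbury identity reads
$$R_j=R_{j-1}-R_{j-1}P_j'\,\Gamma_j^{-1}P_j'R_{j-1}.$$
On $\Lambda_j'$ we have $P_j'R_{j-1}^2P_j'=\Gamma_j-\delta_j-P_j'M_{j-1}P_j'$. Taking traces therefore gives
$$e_j-e_{j-1}=\tr\big[\Gamma_j^{-1}(\delta_j+P_j'M_{j-1}P_j')\big]\le\frac{(N+1)\big(n\delta_j+\tr(P_jM_{j-1})\big)}{0.999\,r_j}.$$
Let $\xi_j$ be the variable of Lemma \ref{upper}(a) for $\Lambda_j$ and $M_{j-1}$. Set $\xi_j=1$ if $M_{j-1}=0$, or if the construction was abandoned before step $j$. Then
\begin{equation}\label{recursion}
e_j\le\Big(1+\frac{\xi_j}{0.999\,r_j}\Big)e_{j-1}+\frac{N^2\delta_j}{0.999\,r_j}.
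\end{equation}

Apply Lemma \ref{upper}(a) to each $\xi_l$, conditionally on the earlier subspaces, with $\theta=20000/r_l$. This is allowed if $r_0$ is large. As $\sum_lr_l^{-2}$ is bounded, Markov's inequality gives, for each $j$,
$$\PP\Big(\sum_{j<l\le J}\frac{\xi_l-1}{r_l}>0.001\log N\Big)\le CN^{-20}.$$
Also $\sum_{j<l\le J}1/r_l\le(\log r_j)/0.999$. So with probability at least $1-N^{-10}$ the construction is completed and, for all $j$,
$$\prod_{j<l\le J}\Big(1+\frac{\xi_l}{0.999\,r_l}\Big)\le r_jN^{0.004}.$$
On this event, \eqref{recursion} yields
\begin{equation}\label{excess}
e_J\le\frac{N^{2.004}}{0.999}\sum_j\delta_j\le N^{0.97}.
\end{equation}

\subsubsection{The last $\kappa$ subspaces}
Condition on $\Lambda_1,\dots,\Lambda_J$, and assume \eqref{excess}. Let $W$ be the sum of the eigenspaces of $R_J$ with eigenvalues at least $N^{-0.03}$. By \eqref{excess}, $\dim W\le(r_0+1)N$. Let $M$ be equal to $R_J$ on $W^\perp$ and to zero on $W$. Then $\|M\|\le N^{-0.03}$ and $\tr M\le N^{0.97}$.

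Put $S'=P_{K-\kappa+1}+\dots+P_K$. These projections are independent of $W$ and $M$, and their indices lie in $B$. By Lemma \ref{upper}(b), except with probability $\kappa N^{-10}$,
\begin{equation}\label{tail}
\|M^{1/2}S'M^{1/2}\|\le N^{-1.025}.
\end{equation}

Choose a $1/N$-net of the unit sphere of $W$ with at most $(3N)^{(r_0+1)N}$ points. By Lemma \ref{small}, a given point $y$ of the net satisfies $|S'^{1/2}y|<2N^{-0.51}$ with probability at most $(CN^{-0.01})^{\kappa n}$. By the choice of $\kappa$, no point of the net does so, except with probability $N^{-10}$. Since $\|S'\|\le\kappa$, we then have
\begin{equation}\label{head}
|S'^{1/2}y|\ge N^{-0.51}|y|\qquad\text{for all }y\in W.
\end{equation}

We claim that \eqref{tail} and \eqref{head} imply $R_J^{-1}+N^{1.29}S'\ge2I$. Let $y$ be a unit vector with $\langle R_J^{-1}y,y\rangle\le2$. Then $y=y_0+M^{1/2}v$ with $y_0\in W$ and $|v|^2\le2$. In particular $|y_0|^2\ge1-2N^{-0.03}$. Hence
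$$|S'^{1/2}y|\ge N^{-0.51}|y_0|-\sqrt2\,N^{-0.5125}\ge\tfrac12N^{-0.51},$$
and $N^{1.29}\langle S'y,y\rangle\ge2$. This proves the claim. As $P_j\ge P_j'$, we conclude that
$$I+\sum_{j=1}^K\delta_j^{-1}P_j\ge R_J^{-1}+N^{1.29}S'\ge2I.$$
The exceptional probabilities add up to less than $N^{-5}$. This proves Proposition \ref{frame}, and completes the proof of Theorem \ref{main}.

\section{The depth $N+2$ and repeated mixers}\label{last}

The proof uses masks beyond the dimension count in three places. Proposition \ref{frame} uses a bounded number to control the last $O(N)$ directions. Another $100$ suppress the smallest representations in \eqref{low}, and $18$ more turn large measure into density. The numerical work in \cite{Per} suggests that much less is needed.

\begin{question}
Is a sequence of independent Haar mixers universal at depth $N+2$, with probability tending to one as $N\to\infty$?
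\end{question}

At that depth there are targets for which no direction is spare. If $D_1F_1\cdots F_{L-1}D_L$ is a permutation matrix, then $P_1=P_L$, and the remaining $N+1$ Cartan subspaces have total dimension exactly $\dim\fg$. Our argument does not reach this case. It also uses the independence of the mixers throughout, so it does not apply to a single repeated mixer, or to the Fourier transform considered in \cite{LLM,GQ}.

\begin{thebibliography}{HMMS22}

\bibitem[AB25]{AB}
J.~\'Alvarez-Vizoso and D.~Barral.
\newblock Universality of layered programmable decompositions by Fourier absorption.
\newblock arXiv:2510.19397.

\bibitem[BK81]{BK}
Z.~I. Borevich and S.~L. Krupetskii.
\newblock Subgroups of the unitary group that contain the group of diagonal matrices.
\newblock {\em J. Soviet Math.}, 17:1951--1959, 1981.

\bibitem[BSS12]{BSS}
J.~Batson, D.~A. Spielman, and N.~Srivastava.
\newblock Twice-Ramanujan sparsifiers.
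\newblock {\em SIAM J. Comput.}, 41:1704--1721, 2012.

\bibitem[BW21]{BW}
B.~A. Bell and I.~A. Walmsley.
\newblock Further compactifying linear optical unitaries.
\newblock {\em APL Photonics}, 6:070804, 2021.

\bibitem[CHM+16]{Cle}
W.~R. Clements, P.~C. Humphreys, B.~J. Metcalf, W.~S. Kolthammer, and I.~A. Walmsley.
\newblock Optimal design for universal multiport interferometers.
\newblock {\em Optica}, 3:1460--1465, 2016.

\bibitem[DS81]{DS}
P.~Diaconis and M.~Shahshahani.
\newblock Generating a random permutation with random transpositions.
\newblock {\em Z. Wahrsch. Verw. Gebiete}, 57:159--179, 1981.

\bibitem[ER65]{ER}
P.~Erd\H{o}s and A.~R\'enyi.
\newblock Probabilistic methods in group theory.
\newblock {\em J. Analyse Math.}, 14:127--138, 1965.

\bibitem[GQ25]{GQ}
V.~Girouard and N.~Quesada.
\newblock Near-optimal decomposition of unitary matrices using phase masks and the discrete Fourier transform.
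\newblock arXiv:2508.20010.

\bibitem[Hec82]{Hec}
G.~J. Heckman.
\newblock Projections of orbits and asymptotic behavior of multiplicities for compact connected Lie groups.
\newblock {\em Invent. Math.}, 67:333--356, 1982.

\bibitem[HMMS22]{HMMS}
J.~Huh, J.~P. Matherne, K.~M\'esz\'aros, and A.~St.~Dizier.
\newblock Logarithmic concavity of Schur and related polynomials.
\newblock {\em Trans. Amer. Math. Soc.}, 375:4411--4427, 2022.

\bibitem[Koi89]{Koi}
K.~Koike.
\newblock On the decomposition of tensor products of the representations of the classical groups: by means of the universal characters.
\newblock {\em Adv. Math.}, 74:57--86, 1989.

\bibitem[LLM21]{LLM}
V.~L\'opez Pastor, J.~Lundeen, and F.~Marquardt.
\newblock Arbitrary optical wave evolution with Fourier transforms and phase masks.
\newblock {\em Opt. Express}, 29:38441--38450, 2021.

\bibitem[MM13]{MM}
E.~S. Meckes and M.~W. Meckes.
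\newblock Spectral measures of powers of random matrices.
\newblock {\em Electron. Commun. Probab.}, 18, no.~78, 2013.

\bibitem[OZ15]{OZ}
P.~Oswald and W.~Zhou.
\newblock Convergence analysis for Kaczmarz-type methods in a Hilbert space framework.
\newblock {\em Linear Algebra Appl.}, 478:131--161, 2015.

\bibitem[Per+25]{Per}
L.~Pereira et al.
\newblock Minimum optical depth multiport interferometers for approximating arbitrary unitary operations and pure states.
\newblock {\em Phys. Rev. A}, 111:062603, 2025.

\bibitem[SKD+20]{Say}
M.~Yu. Saygin, I.~V. Kondratyev, I.~V. Dyakonov, S.~A. Mironov, S.~S. Straupe, and S.~P. Kulik.
\newblock Robust architecture for programmable universal unitaries.
\newblock {\em Phys. Rev. Lett.}, 124:010501, 2020.

\bibitem[SV13]{SV}
N.~Srivastava and R.~Vershynin.
\newblock Covariance estimation for distributions with $2+\varepsilon$ moments.
\newblock {\em Ann. Probab.}, 41:3081--3111, 2013.

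\bibitem[Tro12]{Tro}
J.~A. Tropp.
\newblock User-friendly tail bounds for sums of random matrices.
\newblock {\em Found. Comput. Math.}, 12:389--434, 2012.

\bibitem[ZMM24]{ZMM}
K.~Zelaya, M.~Markowitz, and M.-A. Miri.
\newblock The Goldilocks principle of learning unitaries by interlacing fixed operators with programmable phase shifters on a photonic chip.
\newblock {\em Sci. Rep.}, 14:10950, 2024.

\end{thebibliography}

\end{document}
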